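\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\op}[2]{|#1\rangle\langle#2|}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Dissipative preparation of W states with an error\\ that decreases with atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present two schemes for stabilizing the W state of $N$ identical atoms in a lossy optical cavity. The steady-state error of earlier schemes is of order $1/C$ in the cooperativity $C$ and grows with $N$. Here it can be brought arbitrarily close to $1/N$ with two cavity modes, and to $1/[N(1+(N-1)C)]$ with four, for every $C>0$. All fields are global and time independent, the atoms decay independently, and no measurement or auxiliary atom is used. The steady state is unique, and the stated fidelity is reached from every initial state in a time polynomial in $N$. Both schemes extend to Dicke states. We also show that the four-mode error is exactly optimal among weakly driven schemes in which no coherent field acts on the qubit levels. The cost is a richer level structure and slow operation.
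\end{abstract}

\maketitle

\section{INTRODUCTION}

Entanglement among many qubits is a basic resource for quantum computation and metrology, and contact with the environment usually destroys it. Suitably designed dissipation can instead make an entangled state the attractor of the dynamics \cite{Diehl,VWC}. The state is then prepared without timed pulses and is restored after a disturbance. This idea has been developed for GHZ states \cite{RRS}, and for W states using phonons \cite{Cole}, engineered local reservoirs \cite{Doucet} and Rydberg interactions \cite{Roghani}.

When atoms interact only through a lossy optical mode, the relevant figure of merit is the cooperativity $C$. Dissipative schemes prepare a Bell state with an error of order $1/C$ \cite{KRS} and have been extended to three-atom W states \cite{Chen}. Sweke, Sinayskiy and Petruccione \cite{SSP} showed how to prepare larger W states with global addressing. Their W state is long lived but transient, and spontaneous emission is modelled as a collective process. The fidelity falls with $N$, which limits the method to about ten atoms at cooperativities of several hundred. Recently Alba \emph{et al.} \cite{Alba} obtained a true steady state with independent emission in a waveguide, using emitter-dependent laser phases. They find an error of about $4.1/C$ for two emitters and, numerically up to $N=5$, an error proportional to $1/C$ with a prefactor that increases with $N$. To our knowledge this is the best scaling reported for a steady W state in this setting. Coherent loading of a collective excitation gives an error of order $C^{-1/2}$ \cite{GT15}. Heralded protocols do far better \cite{DLCZ,GT17,Ramette}, but they need a measurement and a restart after each failure.

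In this work we show that the steady-state error can \emph{decrease} with $N$, at any cooperativity. For the Dicke state with $k\le N/2$ excitations, of which the W state is the case $k=1$, we approach the error
\begin{equation}\label{main}
\epsilon_*=\frac{k}{N\,[1+(N-k)C]} .
\end{equation}
For the W state this is smaller than $1/C$ by a factor of order $N^2$. At $C=1$ it equals $10^{-2}$ for ten atoms and $10^{-4}$ for one hundred.

Three ingredients come from earlier work. Heralding a collective excitation by an atom that absorbs the Raman photon is due to Ref.~\cite{GT17}, where source and detector atoms are addressed separately and then measured. Probabilistic protocols were embedded in continuous dissipation in Ref.~\cite{VMC}. Letting one of many identical agents act as a leader is standard in distributed computing \cite{Angluin}. In our schemes the leader is one of the $N$ atoms and must finally become part of the target state. The main new step is an interference that spreads the leader exactly uniformly over the ensemble, so that it can rejoin the other atoms by collective emission.

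After some preliminary theory we treat a bimodal cavity, which gives the error $k/N$. We then add two modes to reach Eq.~\eqref{main}, and finally prove the matching lower bound.

\section{Preliminary Theory}

We consider $N$ identical atoms, each with several ground and excited levels. Two ground levels $\ket0,\ket1$ form the qubit. The target $\ket D=\ket{D^N_k}$ is the normalized uniform superposition of all configurations with $k$ atoms in $\ket1$ and the rest in $\ket0$, with the cavity empty. The fidelity is $F=\bra D\rho\ket D$. We will use
\begin{equation}\label{overlap}
\big|\bra D\big(\ket0_j\ket{D^{N-1}_k}\big)\big|^2=\bra D\big(\op00_j\big)\ket D=1-\frac kN .
\end{equation}

A \emph{line} $l$ is an allowed transition between a ground level $u$ and an excited level $u'$, with lowering operator $\sigma_{l,j}=\op{u}{u'}_j$ on atom $j$. Each cavity mode $\mu$ couples resonantly to a set of lines through the collective operator $S_\mu=\sum_j\sum_{l\in\mu}\sigma_{l,j}$. In the rotating frame,
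\begin{align}
H&=H_{ac}+W_++W_-,\\
H_{ac}&=g\sum_\mu\big(a_\mu^\dagger S_\mu+\mathrm{h.c.}\big),
\end{align}
where $W_+=W_-^\dagger=\Omega v/2$ describes weak global lasers and $v$ is a dimensionless raising operator.

The optical Lindblad operators are $\sqrt\kappa\,a_\mu$ for every mode and $\sqrt\gamma\,\sigma_{l,j}$ for every line and every atom. In addition, one-way incoherent pumps act between ground levels, with Lindblad generator $\mathcal K$. We write $\mathcal L$ for the full generator and set
\begin{equation}
C=\frac{4g^2}{\kappa\gamma},\qquad \lambda=\min(\kappa,\gamma),\qquad \Gamma=\frac{\Omega^2}{\gamma}.
\end{equation}
Other conventions for $C$ differ by constant factors. The photon number is cut off at an arbitrary finite value of at least two. None of our estimates depends on the cutoff.

For weak driving, the dynamics on the ground subspace (no photon and no excited atom) is described by the effective operators \cite{RS}
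\begin{align}
L_{\rm eff}&=LH_{NH}^{-1}W_+,\label{Leff}\\
H_{\rm eff}&=-\tfrac12W_-\big[H_{NH}^{-1}+(H_{NH}^{-1})^\dagger\big]W_+,\label{Heff}
\end{align}
where $H_{NH}=H_{ac}-\frac i2\sum L^\dagger L$ and $L$ runs over the optical Lindblad operators. We call their generator $\mathcal F$, so that the effective master equation is $\dot\rho=(\mathcal F+\mathcal K)\rho$. Appendix \ref{appA} bounds the error of this reduction.

On resonance the inverse is simple. Let $\tilde\xi$ and $\phi_\mu$ be the components of $H_{NH}^{-1}W_+\psi$ with one excited atom and with one photon in mode $\mu$. The photon rows of the linear system give $\phi_\mu=-(2ig/\kappa)S_\mu\tilde\xi$. The atomic rows then give $\tilde\xi=(i\Omega/\gamma)M^{-1}v\psi$, where
\begin{equation}\label{M}
M=\sum_{l,j}\sigma_{l,j}^\dagger\sigma_{l,j}+C\sum_\mu S_\mu^\dagger S_\mu
\end{equation}
acts on states with one excited atom. Hence $H_{\rm eff}=0$, and up to phases the effective jump operators $F_\nu$ are
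\begin{equation}\label{jumps}
\sqrt\Gamma\,\sigma_{l,j}M^{-1}v,\qquad \sqrt{C\Gamma}\,S_\mu M^{-1}v .
\end{equation}
They satisfy $\sum_\nu F_\nu^\dagger F_\nu=\Gamma v^\dagger M^{-1}v$.

In our schemes there are at most four modes, and each excited level has between one and three lines. The lines of any one mode have distinct lower levels and distinct upper levels. On the ground subspace $S_\mu S_\mu^\dagger$ therefore counts the atoms that can absorb from mode $\mu$, and
\begin{equation}
1\le M\le\bar M\equiv3+4NC .
\end{equation}

We need one further fact. Suppose that $M$ is tridiagonal on a chain of states $0,\dots,q$, with off-diagonal entries at least $C$. If $M\xi$ is supported on state $0$, Cramer's rule gives $|\xi_q/\xi_0|$ as the product of these entries divided by a $q\times q$ principal minor. Thus
\begin{equation}\label{chain}
|\xi_q|\ge(C/\bar M)^q\,|\xi_0| .
\end{equation}

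\section{Dissipative State Preparation}

\subsection{Bimodal Cavity scheme}\label{secA}

Each atom contains the $\Lambda$ system $\ket0,\ket1,\ket e$, coupled to two modes $a$ and $b$ as in Ref.~\cite{SSP}. We add ground levels $\ell,\ell',m_1,\dots,m_k$ and excited levels $x,y_0,\dots,y_k$. For the W state this makes nine levels. The lines are listed in Table~\ref{tab}. Entries in square brackets belong only to the scheme of Sec.~\ref{secB}. We carry them along because most of the analysis applies to both schemes.

\begin{table}[t]
\caption{Lines (lower--upper level), with $1\le h\le k$. Every line also emits into free space. In the bimodal scheme the line $0$--$y_k$ is present but couples to no mode.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{clc}
Mode&Lines&Weight\\ \hline
$a$&$0$--$e$,\quad $m_h$--$y_{h-1}$&$1$\\
$b$&$1$--$e$,\quad $\ell$--$x$,\quad $m_h$--$y_h$,\quad [$n$--$f$]&$0$\\
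{[$c$]}&$0$--$y_k$,\quad [$n$--$y_0$]&$1$\\
{[$d$]}&[$0$--$f$],\quad [$m_k$--$z$]&$k$\\
none&$\ell'$--$y_0$,\quad [$\ell'$--$z$]&$0$
\end{tabular}
\end{ruledtabular}
\end{table}

The lasers are described by
\begin{equation}\label{vA}
v=\sum_j\big(\op x\ell_j+\op{y_0}{\ell'}_j\big),
\end{equation}
and the pump operators on atom $j$ are
\begin{gather}
\sqrt{r_0}\op\ell0_j,\qquad\sqrt{r_0}\op\ell1_j,\qquad\sqrt r\op{\ell'}\ell_j,\nonumber\\
\sqrt r\op\ell{m_h}_j,\qquad\big[\sqrt r\op\ell n_j\big].\label{pumps}
\end{gather}
We work in the regime $r_0\ll r\ll\Gamma\ll\lambda$.

The mechanism is simplest for $k=1$. Most of the time all atoms occupy the qubit levels, where the lasers do not act. Occasionally one atom is pumped into $\ell$ and becomes the leader. It scatters light into mode $b$, which resets all other atoms to $\ket0$. Once pumped into $\ell'$, it emits one photon into mode $a$ and waits in $m_1$. The other atoms may scatter this photon into mode $b$ and so acquire a collective excitation. Only by absorbing the $b$ photon can the leader return to $\ket0$. If the photon is lost, the leader is pumped back to $\ell$ and tries again. We now analyse the reset, the attempt and the resulting rate equations.

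\subsubsection*{Reset}

Assign to the levels the weights
\begin{gather}
w(0)=w(\ell)=w(x)=0,\qquad w(1)=w(e)=1,\nonumber\\
w(m_h)=w(y_h)=k+1-h,\nonumber\\
w(\ell')=w(y_0)=k+1,\nonumber\\
\big[w(n)=w(f)=k,\qquad w(z)=k+1\big].
\end{gather}
Let $w$ be the total weight of the atoms, so that $w\le\bar w\equiv(k+1)N$. Each line lowers $w$ by the amount shown in Table~\ref{tab}, while $v$ and $M$ conserve $w$. Each $F_\nu$ therefore lowers $w$ by a definite amount $w_\nu\ge0$. (Level energies linear in the weight, with a common offset for the excited levels, make all the assumed resonances hold together.)

Let $Q$ be the set of atoms in $\ell$, and let $p=|Q|$. No line or laser connects $\{\ell,x\}$ to another level, so every $F_\nu$ conserves $Q$. The pumps do not mix blocks that are diagonal in $Q$ with blocks that are not. Since the fidelity depends only on the block $Q=\emptyset$, we may take all states to be block diagonal.

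For $Q\ne\emptyset$, let $\ket Q$ be the configuration with all remaining atoms in $\ket0$. We call a configuration \emph{settled} if it is one of the $\ket Q$, or if it has no atom in $\ell$ or $\ell'$. The second kind is annihilated by $v$. The state $\ket Q$ is the only one of weight zero in its block, so it is invariant under $\mathcal F$. Hence $\mathcal F$ annihilates every block-diagonal operator on the settled subspace.

Let $\Pi$ project onto the unsettled configurations. We claim that
\begin{equation}\label{drain}
\sum_\nu w_\nu F_\nu^\dagger F_\nu\ge\Gamma_*\Pi,\qquad
\Gamma_*=\frac{\Gamma C^2}{(1+C)^2\bar M^2}.
\end{equation}
To prove this, put $T=\sum_j\op\ell x_j$, $U=S_b-T$ and $v'=v-T^\dagger$. Take a ground state $\psi$ in the block $Q$. Split $M^{-1}v\psi=\xi_x+\xi'$ according to whether or not the excited atom is in $x$. With $M'$ the corresponding block of $M$,
\begin{align}
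(1+CT^\dagger T)\xi_x+CT^\dagger U\xi'&=T^\dagger\psi,\\
M'\xi'+CU^\dagger T\xi_x&=v'\psi .
\end{align}
Apply $T$ to the first equation and use $TT^\dagger=p$ on ground states. This gives $CT\xi_x=\theta(\psi-CU\xi')$, where $\theta=Cp/(1+Cp)$. Therefore
\begin{equation}\label{schur1}
(M'-\theta CU^\dagger U)\xi'=v'\psi-\theta U^\dagger\psi .
\end{equation}
The operator on the left lies between $0$ and $\bar M$. The two terms on the right are orthogonal, because they excite different levels. The squared norm of the right side is thus at least
\begin{equation}
\bra\psi N_{\ell'}+\theta^2N_b\ket\psi\ge\frac{C^2}{(1+C)^2}\bra\psi\Pi\ket\psi ,
\end{equation}
where $N_{\ell'}$ counts the atoms in $\ell'$, and $N_b$ counts those in $1$, $m_h$ or $n$. Every excited level except $x$ has a line of weight at least one, so $\sum_\nu w_\nu\|F_\nu\psi\|^2\ge\Gamma\|\xi'\|^2$. This proves Eq.~\eqref{drain}.

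In the Heisenberg picture, $\mathcal F^\dagger(w)=-\sum_\nu w_\nu F_\nu^\dagger F_\nu$. For $Q\ne\emptyset$ we have $\Pi w=w$. For $Q=\emptyset$ we have $F_\nu=F_\nu\Pi$ and $\Pi w\le w$. In both cases
\begin{equation}
\mathcal F^\dagger(\Pi w)\le\mathcal F^\dagger(w)\le-\Gamma_*\Pi\le-\frac{\Gamma_*}{\bar w}\,\Pi w .
\end{equation}
Since $\Pi\le\Pi w$, the unsettled population is at most $\bar we^{-\Gamma_*t/\bar w}$.

By the Cauchy--Schwarz inequality, a state $\rho$ lies within $2\sqrt{\Tr\,\Pi\rho}$ in trace norm of $(1-\Pi)\rho(1-\Pi)$, which is stationary. By contractivity it stays that close. Hence $\mathcal P=\lim_{t\to\infty}e^{t\mathcal F}$ exists, and $\|e^{t\mathcal F}-\mathcal P\|\le4\sqrt{\bar w}\,e^{-\Gamma_*t/2\bar w}$. In particular,
\begin{equation}\label{tau}
\int_0^\infty\|e^{t\mathcal F}-\mathcal P\|\,dt\le\tau\equiv\frac{8\bar w^{3/2}}{\Gamma_*}.
\end{equation}
Superoperator norms are those induced by the trace norm on block-diagonal Hermitian operators. Note that $\mathcal P$ sends every state of a block $Q\ne\emptyset$ to $\op QQ$. The reset thus works from any state, symmetric or not.

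\subsubsection*{Attempt}

Among the settled configurations with $Q=\emptyset$, we call those with all atoms in $\ket0$ or $\ket1$ \emph{idle}, and the others \emph{dormant}.

Suppose that atom $i$ is in $\ell'$ and all others are in $\ket0$. Let $\ket{Y_h}$ have atom $i$ in $y_h$ and the others in $\ket{D^{N-1}_h}$. Let $\ket{E_h}$ have atom $i$ in $m_h$ and the others in the symmetric state with one atom in $e$ and $h-1$ atoms in $\ket1$. The laser excites $\ket{Y_0}$. The chain $Y_0,E_1,Y_1,\dots,E_k,Y_k$ is invariant under $M$, which is tridiagonal on it with
\begin{equation}\label{offdiag}
\bra{Y_{h-1}}M\ket{E_h}=C\sqrt{N-h},\quad \bra{E_h}M\ket{Y_h}=C\sqrt h .
\end{equation}

A jump on the line $\ell'$--$y_0$ restores the initial state. A jump on the line $0$--$y_k$ gives the idle state $\ket0_i\ket{D^{N-1}_k}$, and we call this a success. Every other jump leaves atom $i$ in some $m_h$, so that the state is dormant. By Eq.~\eqref{overlap}, the state after a success has the error
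\begin{equation}
\epsilon=k/N .
\end{equation}

The total jump rate is at most $\Gamma$, and the amplitude of $M^{-1}\ket{Y_0}$ on $Y_0$ is at least $1/\bar M$. By Eq.~\eqref{chain}, the probability $s$ that an attempt ends in success is at least $(C/\bar M)^{4k}/\bar M^2$. We will use the weaker bound
\begin{equation}\label{s0}
s\ge s_0\equiv\frac{1}{2N\bar M^2}\Big(\frac C{\bar M}\Big)^{4k+6},
\end{equation}
which also holds for the second scheme.

\subsubsection*{Rate equations}

For $r\ll\Gamma$ the system settles between successive pump events. It then evolves under $\mathcal G=\mathcal P\mathcal K\mathcal P$, with an error bounded in Appendix \ref{appB}. From the above, the transitions generated by $\mathcal G$ are
\begin{center}
\begin{tabular}{lll}
idle $\to\ p=1$&\quad&at rate $Nr_0$,\\
dormant $\to\ p=1$&&at rate at least $r$,\\
$p\to p+1$\quad($p\ge1$)&&at rate $(N-p)r_0$,\\
$p\to p-1$\quad($p\ge2$)&&at rate $pr$,\\
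$p=1\ \to$ idle&&at rate $rs$,\\
$p=1\ \to$ dormant&&at rate $r(1-s)$.
\end{tabular}
\end{center}
The idle block $\rho_I$ of the density matrix obeys
\begin{equation}\label{idle}
\dot\rho_I=-Nr_0\rho_I+rs\sum_iP_i\,\rho_i^{\rm suc},
\end{equation}
where $P_i$ is the population of $\ket{\{i\}}$ and $\rho_i^{\rm suc}$ is the state after a success. So $\rho_I(t)$ equals $e^{-Nr_0t}\rho_I(0)$ plus a positive combination of states with error $\epsilon$. With $P_I=\Tr\rho_I$, it follows that
\begin{equation}\label{F1}
|1-F(t)-\epsilon|\le e^{-Nr_0t}+1-P_I(t).
\end{equation}

To bound $1-P_I$, assume $3N^2r_0\le rs$. Define an observable $V$ that equals $0$ on idle states, $3/s+1$ on dormant states, and $3/s+p-1$ for $p\ge1$. Its mean rate of change is $3Nr_0/s$ on idle states. On all other states it is at most $-r$:
\begin{itemize}
\item on dormant states every transition lowers $V$ by one;
\item for $p=1$ the rate is at most $r(-3+1-s)+Nr_0$;
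\item for $p\ge2$ it is at most $-pr+Nr_0$.
\end{itemize}
Outside the idle subspace $3/s\le V\le3N/s$. Therefore
\begin{equation}
\frac{d\langle V\rangle}{dt}\le-\frac{rs}{3N}\langle V\rangle+\frac{3Nr_0}{s},\qquad 1-P_I\le\frac s3\langle V\rangle .
\end{equation}
Integrating and using Eq.~\eqref{F1}, we obtain for every initial state
\begin{equation}\label{F2}
|1-F(t)-\epsilon|\le(N+1)e^{-Nr_0t}+\frac{3N^2r_0}{rs}.
\end{equation}

Appendix \ref{appC} transfers this estimate to the full master equation, which completes the proof of our first result.

\begin{theorem}\label{th1}
Let $g,\kappa,\gamma>0$, $1\le k<N/2$, $\epsilon=k/N$ and $0<\delta<1/2-\epsilon$. There are constants $\Omega,r,r_0>0$ and a time $T_p$ such that the full master equation of the bimodal scheme has a unique steady state, and every initial state with mean photon number $\bar n$ satisfies
\begin{equation}
|1-F(t)-\epsilon|\le\delta\quad\text{for all}\quad t\ge T_p+\frac2\lambda\ln(1+\bar n).
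\end{equation}
For fixed $k$, $C$ and $\kappa/\gamma$, the product $\gamma T_p$ is bounded by a polynomial in $N$ and $1/\delta$.
\end{theorem}

\subsection{Four-Mode Cavity scheme}\label{secB}

The error $k/N$ arises because the leader is a definite atom that ends in $\ket0$. If the leader were in a uniform superposition over all atoms, it could return to $\ket0$ by collective emission and leave exactly $\ket D$. The difficulty is that the pumps act locally. The leader must be delocalized afterwards, in such a way that no loss event leaves the system without a leader.

For this purpose we add the bracketed entries of Table~\ref{tab} and Eq.~\eqref{pumps}. These involve one ground level $n$, two excited levels $f,z$ and two modes $c,d$. The W state now requires twelve levels. We replace Eq.~\eqref{vA} by
\begin{equation}
v=\sum_j\big(\op x\ell_j+\op z{\ell'}_j+\zeta\op{y_0}{\ell'}_j\big),
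\end{equation}
where the real number $\zeta$ is fixed below.

An attempt now begins with a handover. Atom $i$ is excited to $z$ and emits into mode $d$. Another atom $j$ scatters this photon into mode $b$ and moves to $n$. Atom $i$ absorbs the $b$ photon, emits into mode $c$ and returns to $\ket0$. Atom $j$ absorbs the $c$ photon and reaches $y_0$. The direct laser coupling $\zeta$ supplies the amplitude on $y_0$ that is missing for atom $i$ itself.

The derivation of Eq.~\eqref{tau} already includes the new levels, so only the attempt must be analysed again. Let $\psi=\sum_iu_i\ket{\ell'}_i$, where atoms not mentioned are in $\ket0$. The vector $\xi=M^{-1}v\psi$ has the amplitudes
\begin{center}
\begin{tabular}{ll}
$\alpha_i$:&atom $i$ in $z$,\\
$\beta_{ij}$:&atom $i$ in $m_k$, atom $j\neq i$ in $f$,\\
$\chi_{ij}$:&atom $i$ in $y_k$, atom $j\neq i$ in $n$,\\
$\omega_j$:&atom $j$ in $y_0$.
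\end{tabular}
\end{center}
It also has amplitudes on the \emph{later} states, which have the level occupations of $E_h$ or $Y_h$ with $h\ge1$, in any arrangement. Table~\ref{tab} shows that all these states together span a subspace invariant under $M$. The later states couple to the rest only through $\omega$.

Put $\hat\alpha_i=\alpha_i+\sum_j\beta_{ij}$ and $\hat\chi_j=\sum_i\chi_{ij}$. The first three groups of rows of $M\xi=v\psi$ read
\begin{align}
2\alpha_i+C\hat\alpha_i&=u_i,\label{r1}\\
(2+C)\beta_{ij}+C\chi_{ij}+C\hat\alpha_i&=0,\label{r2}\\
C\beta_{ij}+(2+C)\chi_{ij}+C(\hat\chi_j+\omega_j)&=0.\label{r3}
\end{align}
The row of $\omega_j$ has the source $\zeta u_j$, and it involves these amplitudes only through the term $C\hat\chi_j$. Block elimination therefore gives
\begin{equation}\label{schur2}
\Sigma\,\omega=\zeta u-C\hat\chi^{(0)} .
\end{equation}
Here $\hat\chi^{(0)}$ is obtained from Eqs.~\eqref{r1}--\eqref{r3} with $\omega=0$. The Schur complement $\Sigma$ satisfies $0<\Sigma\le\bar M$ and commutes with permutations of the atoms.

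Define the matrix $K_{ij}=1-\delta_{ij}$ and the numbers
\begin{equation}
\Delta=4(1+C),\qquad B=\Delta+(N-1)C(2+C).
\end{equation}
For $\omega=0$, Eqs.~\eqref{r2} and \eqref{r3} give
\begin{align}
\Delta\,\beta_{ij}&=C^2\hat\chi_j-C(2+C)\hat\alpha_i,\\
\Delta\,\chi_{ij}&=C^2\hat\alpha_i-C(2+C)\hat\chi_j .
\end{align}
Summing the second equation over $i\ne j$, and the first over $j\ne i$, we find
\begin{equation}
\hat\chi=\frac{C^2K}{B}\,\hat\alpha,\qquad \alpha=\frac{B^2-C^4K^2}{B\Delta}\,\hat\alpha .
\end{equation}
Equation \eqref{r1} then yields $C\hat\chi^{(0)}=\Phi(K)u$, where
\begin{equation}
\Phi(q)=\frac{C^3\Delta\,q}{2(B^2-C^4q^2)+CB\Delta}.
\end{equation}
Because $B>(N-1)C^2$, the denominator is positive for $|q|\le N-1$.

The matrix $K$ has the eigenvalue $N-1$ on the uniform vector and $-1$ on its orthogonal complement. We choose
\begin{equation}\label{zeta}
\zeta=\Phi(-1)=-\Phi(1),
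\end{equation}
which satisfies $|\zeta|\le C^2/B<1$. Equation \eqref{schur2} becomes
\begin{equation}\label{uniform}
\Sigma\,\omega=-\big[\Phi(1)+\Phi(N-1)\big]u^{\rm sym},
\end{equation}
where $u^{\rm sym}$ is the projection of $u$ onto the uniform vector. Thus $\omega$ is exactly uniform, whatever $u$ is. It vanishes only if $u^{\rm sym}$ does, since both terms in the bracket are positive.

The later amplitudes are determined by $\omega$ through an invertible, permutation-invariant linear system, so they are symmetric as well. They lie on the chain $E_1,Y_1,\dots,Y_k$, now symmetrized over all $N$ atoms. The matrix elements \eqref{offdiag} are unchanged. In particular,
\begin{equation}
\ket{Y_k}=\frac1{\sqrt N}\sum_j\ket{y_k}_j\ket{D^{N-1}_k}.
\end{equation}

We can now list the jumps. Those on the lines $\ell'$--$z$ and $\ell'$--$y_0$ give a state of the same form as $\psi$, and so does the evolution between jumps. The only jumps that lead to an idle state are those from $\ket{Y_k}$ on the line $0$--$y_k$. All others leave an atom in $n$ or in some $m_h$, and give a dormant state.

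A success can occur through the cavity or through free space, with
\begin{align}
\sqrt C\,S_c\ket{Y_k}&=\sqrt{(N-k)C}\,\ket D,\\
\op0{y_k}_j\ket{Y_k}&=N^{-1/2}\ket0_j\ket{D^{N-1}_k}.
\end{align}
Every success therefore delivers the same state,
\begin{equation}
\rho^{\rm suc}=\frac{(N-k)C\,\op DD+\rho_{\rm loc}}{1+(N-k)C},
\end{equation}
where $\rho_{\rm loc}$ is the uniform mixture of the states $\ket0_j\ket{D^{N-1}_k}$. By Eq.~\eqref{overlap}, its error is exactly the $\epsilon_*$ of Eq.~\eqref{main}.

It remains to check Eq.~\eqref{s0}. In the symmetric sector the states $\alpha,\beta,\chi,\omega$ form a chain with off-diagonal entries $C\sqrt{N-1}$, $C$ and $C\sqrt{N-1}$. So $\Phi(N-1)$ is their product divided by a $3\times3$ principal minor, and is at least $(C/\bar M)^3$. For a uniform unit vector $u$, Eqs.~\eqref{uniform} and \eqref{chain} then give
\begin{equation}
|\langle Y_k|\xi\rangle|\ge\frac1{\bar M}\Big(\frac C{\bar M}\Big)^{2k+3}.
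\end{equation}
This $u$ is an eigenvector of the total jump rate $\Gamma v^\dagger M^{-1}v$, with eigenvalue at most $2\Gamma$. A leader on a definite atom has weight $1/N$ on it. The very first jump is thus a success with probability at least $s_0$. By permutation symmetry, $s$ does not depend on which atom leads.

The rate equations and the appendices use the attempt only through $s\ge s_0$ and the error of the state delivered by a success. We have therefore proved our main result.

\begin{theorem}\label{th2}
For the four-mode scheme with $\zeta$ given by Eq.~\eqref{zeta}, the conclusions of Theorem \ref{th1} hold for all $N\ge2$, $1\le k\le N/2$ and $C>0$, with
\begin{equation}
\epsilon=\epsilon_*=\frac{k}{N\,[1+(N-k)C]}.
\end{equation}
\end{theorem}

For the W state, $\epsilon_*\simeq1/(N^2C)$ when $NC\gg1$. For the half-filled Dicke state, $\epsilon_*=1/(2+NC)$. In the latter case, however, our bound on the preparation time is not polynomial, because $s_0$ decreases exponentially with $k$.

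\subsection{Optimality}

The two factors in $\epsilon_*$ have simple origins. A free-space photon reveals one atom, which costs an error $k/N$. The cavity can outcompete free space only by the collective cooperativity. We now show that this limits a whole class of schemes.

Consider $N$ identical atoms with any finite level structure, in a cavity with any finite number of undriven modes. Let the dynamics be given by the effective operators \eqref{Leff} and \eqref{Heff}, together with ground-state pumps. Arbitrary detunings in $H_{NH}$, unequal rates and a ground-state Hamiltonian are allowed. We assume the following.
\begin{enumerate}
\item[(i)] Each spontaneous-emission or pump operator is proportional to $\op u{u'}_j$ for two levels $u,u'$.
\item[(ii)] No coherent field couples $\ket0$ or $\ket1$ to any other level. The total pump rates $R_0,R_1$ out of these levels are the same for all atoms and are not both zero.
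\item[(iii)] Each mode couples to at most one line ending in $\ket0$ or $\ket1$. Each such line couples to at most one mode, with cooperativity at most $C$.
\end{enumerate}
Both of our schemes satisfy these conditions.

Let $\Pi_k$ project onto the states with $k$ atoms in $\ket1$ and $N-k$ in $\ket0$. By (ii), $W_+\Pi_k=0$, and all states of this sector are pumped at the same rate $R=(N-k)R_0+kR_1>0$. A stationary state therefore satisfies
\begin{equation}\label{balance}
R\,\Pi_k\rho\Pi_k=\sum_J\Pi_kJ\rho J^\dagger\Pi_k,
\end{equation}
where $J$ runs over all effective jump and pump operators. Let $I_{\rm loc}$ and $I_{\rm cav}$ be the contributions of single-atom jumps and of cavity jumps to the $\op DD$ element of the right side. Then $RF=I_{\rm loc}+I_{\rm cav}$.

For a jump $J$ on atom $j$ and any vector $\psi$, the vector $\psi'=\Pi_kJ\psi$ has atom $j$ in a definite qubit level, by (i). Equation \eqref{overlap} and $k\le N/2$ give $|\langle D|\psi'\rangle|^2\le(1-k/N)\|\psi'\|^2$. The part of $\psi'$ orthogonal to $\ket D$ thus has squared norm at least $|\langle D|\psi'\rangle|^2k/(N-k)$. By Eq.~\eqref{balance},
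\begin{equation}\label{lb1}
R(1-F)\ge\frac k{N-k}\,I_{\rm loc}.
\end{equation}

For a cavity jump, let $\tilde\xi$ and $\phi_\mu$ again be the components of $H_{NH}^{-1}W_+\psi$. Let $l$ be the line of mode $\mu$ that ends in a qubit level. (If there is none, the mode does not contribute.) With $\delta_\mu$ the detuning of the mode, the row belonging to $\ket D$ with one photon in $\mu$ reads
\begin{equation}
\Big(\delta_\mu-\frac{i\kappa_\mu}2\Big)\langle D|\phi_\mu\rangle=-g_\mu\sum_j\bra D\sigma_{l,j}\ket{\tilde\xi}.
\end{equation}
The Cauchy--Schwarz inequality and (iii) give
\begin{equation}
\kappa_\mu|\langle D|\phi_\mu\rangle|^2\le NC\sum_j\gamma_l\,|\bra D\sigma_{l,j}\ket{\tilde\xi}|^2 .
\end{equation}
Summing over modes and averaging over $\psi$ yields $I_{\rm cav}\le NC\,I_{\rm loc}$. Together with Eq.~\eqref{lb1}, this gives
\begin{equation}
kF\le(N-k)(1+NC)(1-F),
\end{equation}
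which is equivalent to $1-F\ge\epsilon_*$.

\begin{theorem}
Under conditions (i)--(iii), every stationary state of the effective master equation has $1-F\ge\epsilon_*$. The four-mode scheme approaches this value, so $\epsilon_*$ is the exact infimum over the class for all $N\ge2$, $1\le k\le N/2$ and $C>0$.
\end{theorem}

\section{Conclusions and Outlook}

We have shown that globally driven identical atoms can hold a W state with an error that vanishes as the ensemble grows, even when $C<1$. A bimodal cavity gives the error $1/N$. Four modes give $1/[N(1+(N-1)C)]$, compared with the errors of order $1/C$, growing with $N$, of earlier steady-state schemes. These results hold for the full master equation, with independent spontaneous emission and from arbitrary initial states.

The schemes establish what is possible in principle, and they are more demanding than schemes with $\Lambda$ atoms. They need nine or twelve levels with ideal selection rules, uniform couplings and one-way pumps. The four-mode scheme also needs one tuned laser amplitude. Our polynomial bound on the preparation time has a high degree, which we have not tried to reduce. We have neglected ground-state decoherence, which would have to be slow compared with the renewal rate $Nr_0$.

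Natural next steps are to speed up the attempts by matching the coupling strengths along the chain, and to find the smallest level structure for which the error decreases with $N$. Our lower bound does not cover lasers acting on the qubit levels, or decay channels that preserve a qubit. We make no claim about the optimal error when those resources are allowed.

\appendix

\section{Weak driving}\label{appA}

Let $\eta=N\Omega/\lambda\le1$, so that $\|W_+\|\le\lambda\eta$. For $r_0\le r$ we also have $\|\mathcal K\|\le2Nr$. All implied constants in this appendix are absolute.

Let $\mathcal N$ count photons and excited atoms. It is conserved by $H_{ac}$ and by the pumps, so
\begin{equation}
\frac{d\langle\mathcal N\rangle}{dt}\le-\lambda\langle\mathcal N\rangle+2\lambda\eta\sqrt{\langle\mathcal N\rangle}\le-\frac\lambda2\langle\mathcal N\rangle+2\lambda\eta^2 .
\end{equation}
Hence $\langle\mathcal N\rangle\le5\eta^2$ at all times later than
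\begin{equation}\label{t0}
t_0=\frac2\lambda\ln\frac{N+\bar n}{\eta^2}.
\end{equation}
At such times the state is within $O(\eta)$ in trace norm of a state on the ground subspace.

On the subspace $\mathcal N\ge1$, the anti-Hermitian part of $H_{NH}$ gives $\|H_{NH}^{-1}\|\le2/\lambda$. With $P_g$ the ground-subspace projector, define
\begin{equation}
X_1=-H_{NH}^{-1}W_+P_g,\qquad X_2=-H_{NH}^{-1}W_+X_1,
\end{equation}
and $A=P_g+X_1+X_2$. Then $\|X_1\|\le2\eta$, $\|X_2\|\le4\eta^2$, and
\begin{align}
(H_{NH}+W_++W_-)A&=W_-X_1+(W_++W_-)X_2\nonumber\\
&=A\,W_-X_1+O(\lambda\eta^3).
\end{align}
The operator $W_-X_1$ is the non-Hermitian Hamiltonian of $\mathcal F$.

From $\sum L^\dagger L=i(H_{NH}-H_{NH}^\dagger)$ we obtain
\begin{equation}
\Big\|\sum X_q^\dagger L^\dagger LX_q\Big\|=O(\lambda\eta^{2q}),\qquad q=1,2 .
\end{equation}
Let $\rho$ be a ground state. Since $LP_g=0$, the Cauchy--Schwarz inequality gives, in trace norm,
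\begin{equation}
\sum LA\rho A^\dagger L^\dagger=\sum LX_1\rho X_1^\dagger L^\dagger+O(\lambda\eta^3).
\end{equation}
The sum on the right is the jump term of $\mathcal F$, and its norm is $O(\lambda\eta^2)$. Using $A=P_g+O(\eta)$ in this term and in the pump terms, we find
\begin{equation}
\mathcal L(A\rho A^\dagger)-A\big[(\mathcal F+\mathcal K)\rho\big]A^\dagger=O(\lambda\eta^3+\eta Nr).
\end{equation}
Both semigroups are contractive, so Duhamel's formula yields
\begin{equation}\label{weak}
\|e^{t\mathcal L}\rho-e^{t(\mathcal F+\mathcal K)}\rho\|_1=O\big(\eta\,[1+(\lambda\eta^2+Nr)t]\big).
\end{equation}

\section{Slow pumping}\label{appB}

The following estimate is of a standard type \cite{ZCV}. We derive it to make the constants explicit. Let $\mathcal Z=\int_0^\infty(e^{t\mathcal F}-\mathcal P)\,dt$. Then $\|\mathcal Z\|\le\tau$ and $\mathcal F\mathcal Z=\mathcal P-1$. For $\rho=\mathcal P\rho$ and $\mathcal R=1+\mathcal Z\mathcal K$,
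\begin{equation}
(\mathcal F+\mathcal K)\mathcal R\rho-\mathcal R\mathcal G\rho=\mathcal K\mathcal Z\mathcal K\rho-\mathcal Z\mathcal K\mathcal G\rho .
\end{equation}
On the range of $\mathcal P$, the map $e^{t\mathcal G}=\lim_{q\to\infty}(\mathcal Pe^{t\mathcal K/q}\mathcal P)^q$ is contractive. Duhamel's formula gives
\begin{equation}
\|e^{t(\mathcal F+\mathcal K)}\rho-e^{t\mathcal G}\rho\|_1\le2\tau\|\mathcal K\|\big(1+t\|\mathcal K\|\big).
\end{equation}

The norm $\|e^{t\mathcal F}-\mathcal P\|$ does not increase with $t$, so by Eq.~\eqref{tau} it is at most $\tau/t$. Also $\|e^{t(\mathcal F+\mathcal K)}-e^{t\mathcal F}\|\le t\|\mathcal K\|$. For any block-diagonal ground state $\rho$ we conclude that
\begin{align}
&\|e^{(t_1+t_2)(\mathcal F+\mathcal K)}\rho-e^{t_2\mathcal G}\mathcal P\rho\|_1\nonumber\\
&\qquad\le\frac\tau{t_1}+2Nrt_1+4Nr\tau(1+2Nrt_2).\label{slow}
\end{align}

\section{Choice of parameters}\label{appC}

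Put $\delta'=\delta/5$ and fix the parameters in three steps.

First take
\begin{equation}
r_0=\frac{\delta'rs_0}{3N^2},\qquad t_2=\frac1{Nr_0}\ln\frac{N+1}{\delta'} .
\end{equation}
The right side of Eq.~\eqref{F2} is then at most $2\delta'$ at time $t_2$. The product $rt_2$ does not depend on $r$.

Next take $t_1=\tau/\delta'$, and choose $r$ so that
\begin{equation}
2Nr\tau\Big(\frac1{\delta'}+2+4Nrt_2\Big)=\delta' .
\end{equation}
The right side of Eq.~\eqref{slow} is then $2\delta'$. Because $\Gamma\tau$ does not depend on $\Omega$, neither do $r/\Gamma$ and $\Gamma(t_1+t_2)$.

Finally, $\lambda\eta^2=N^2\Gamma\gamma/\lambda$, so the square bracket in Eq.~\eqref{weak} at $t=t_1+t_2$ is independent of $\Omega$. Choose $\eta$ so small that the error in Eq.~\eqref{weak}, together with the $O(\eta)$ error stated after Eq.~\eqref{t0}, is at most $\delta'$.

For any $t\ge t_0+t_1+t_2$, apply these estimates to the state at time $t-t_1-t_2$. They give $|1-F(t)-\epsilon|\le5\delta'=\delta$. We may therefore take
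\begin{equation}
T_p=t_1+t_2+\frac2\lambda\ln\frac N{\eta^2}.
\end{equation}
For fixed $k$, $C$ and $\kappa/\gamma$, the quantities $1/s_0$ and $\Gamma\tau$ are polynomially bounded in $N$. In turn $rt_2$, $\Gamma/r$, $1/\eta$ and $\gamma/\Gamma$ are polynomially bounded in $N$ and $1/\delta$, and so is $\gamma T_p$.

A steady state exists because the state space is finite dimensional. By the bound just proved, every steady state has $F\ge1-\epsilon-\delta>1/2$. If there were two, the normalized positive and negative parts of their difference would be steady states with orthogonal supports. Their fidelities could not both exceed $1/2$. Hence the steady state is unique.

\end{document}
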